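\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\LL}{{\mathcal L}}

\begin{document}

\title{The least size of spectrum in approximation of discrete functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La\subset\R^n$ be a uniformly discrete set. Let $\mu_d(\La)$ be the infimum of the measures of compact sets $S$ such that a bounded family in $PW_S$ approximates the $\delta$-functions on $\La$ with $l^2$-error $d$. Olevskii and Ulanovskii proved that $\mu_d(\La)\geq(1-d^2)D^+(\La)$ on the line. We prove a converse for every $\La$: $\mu_d(\La)\leq \log(1/d^2)\,D^+(\La)$. For each $d$, this is the best possible factor independent of the dimension. On the line, we show that for generic sets of a natural class the factor $1-d^2$ in the lower estimate can be raised to $1-8d^4/(1+6d^2+d^4)$.
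\end{abstract}

\medskip\noindent{\sl Keywords}: Paley--Wiener space; Approximate interpolation; Uniform density; Stable polynomial

\section{Introduction}

\noindent{\bf 1.1.} Given a compact set $S\subset\R^n$ of Lebesgue measure $m(S)$, the Paley--Wiener space $PW_S$ consists of the functions
$$
f(x)=\hat F(x):=\int e^{2\pi i t\cdot x}F(t)\,dt,\qquad F\in L^2(\R^n),\quad F=0\mbox{ outside }S.
$$
It carries the $L^2$-norm $\|\cdot\|$. For $x\in\R^n$ we write $|x|:=\max|x_j|$. A set $\La\subset\R^n$ is uniformly discrete if the distances between its points are bounded away from zero. Its upper uniform density is
$$
D^+(\La):=\lim_{r\to\infty}\max_{a\in\R^n}\frac{\#(\La\cap(a+[0,r)^n))}{r^n}.
$$

On the line, this density determines how much spectrum is needed to interpolate all $l^2$-data on $\La$. Every interval of length greater than $D^+(\La)$ is sufficient (Kahane \cite{k}), and no bounded set of measure less than $D^+(\La)$ is (Landau \cite{l}).

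\medskip\noindent{\bf 1.2.} Olevskii and Ulanovskii \cite{ou} considered interpolation with an error. For $\xi\in\La$, let $\delta_\xi$ be the indicator of the point $\xi$. Given $0<d<1$, call a compact set $S$ {\it $d$-admissible} for $\La$ if there are $f_\xi\in PW_S$ with
\begin{equation}\label{adm}
\sup_{\xi\in\La}\|f_\xi\|<\infty,\qquad \|f_\xi-\delta_\xi\|_{l^2(\La)}\leq d,\quad \xi\in\La.
\end{equation}
Set
$$
\mu_d(\La):=\inf\{m(S):\ S\mbox{ is $d$-admissible for }\La\}.
$$
In our normalization, their result reads as follows.

\medskip\noindent{\bf Theorem A} (\cite{ou}, Theorem 1) {\it Every uniformly discrete set $\La\subset\R$ satisfies
\begin{equation}\label{A}
\mu_d(\La)\geq(1-d^2)D^+(\La),
\end{equation}
with equality for $\La=\Z$.}

\medskip
The case $d=0$ was treated in \cite{ou1}, and for unbounded spectra by Nitzan and Olevskii \cite{no}. Nitzan \cite{n} extended Theorem A to all spectra of finite measure. These are necessary conditions, and they leave open how accurate (\ref{A}) is for a given set $\La$. By analogy with exact interpolation, one could expect that it is always an equality. The upper estimate $\mu_d(\La)\leq D^+(\La)$, which follows from Kahane's theorem, takes no account of the error and is confined to the line.

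\medskip\noindent{\bf 1.3.} We obtain a converse to Theorem A, valid for every $\La$. We also show that the expected equality fails: for typical irregular sets, a stronger inequality than (\ref{A}) holds.

To describe these sets, split $\Z^n$ into the blocks $Kz+\{0,\dots,K-1\}^n$, $z\in\Z^n$. Let $\X=\X(n,K,N)$ be the class of all subsets of $\Z^n$ with exactly $N$ points in each block. They all have density $N/K^n$. Call $\La\in\X$ {\it generic} if for every $X\in\X$ and $R>0$ some translate $\La-a$, $a\in K\Z^n$, coincides with $X$ on $\{|x|\leq R\}$. If the $N$ points are chosen uniformly at random, independently in each block, then the resulting set is almost surely generic.

\medskip\noindent{\bf Theorem 1} {\it Let $0<d<1$.

(i) Every uniformly discrete set $\La\subset\R^n$ satisfies
\begin{equation}\label{main}
(1-d^2)\,D^+(\La)\leq\mu_d(\La)\leq\log\frac1{d^2}\cdot D^+(\La).
\end{equation}

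(ii) The left inequality is an equality whenever $\La$ is a finite union of translates of a lattice of full rank.

(iii) For $n\geq2$, every generic set $\La\in\X(n,2,2^{n-[n/2]})$ satisfies
$$
\mu_d(\La)\geq\Big(\log\frac1{d^2}-C(d)\,2^{-n/2}\Big)D^+(\La).
$$
Hence, for every $d$, both factors in (\ref{main}) are the best possible ones independent of $n$.}

\medskip
The new estimate in (\ref{main}) is the upper one. Together with Kahane's theorem, it shows that on the line (\ref{A}) is accurate to within the factor $e/(e-1)$, for all $\La$ and $d$:

\medskip\noindent{\bf Corollary 1} {\it Every uniformly discrete set $\La\subset\R$ satisfies}
$$
\mu_d(\La)\leq\min\Big\{1,\log\frac1{d^2}\Big\}D^+(\La)\leq\frac e{e-1}(1-d^2)D^+(\La).
$$

Part (iii) of Theorem 1 uses the large supply of subgroups in $\Z^n$. By a different method we improve (\ref{A}) on the line itself. Set
$$
\psi(d):=1-\frac{8d^4}{1+6d^2+d^4}=(1-d^2)+\frac{d^2(1-d^2)^2}{1+6d^2+d^4}.
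$$

\medskip\noindent{\bf Theorem 2} {\it Let $0<d<1$. There is a number $K(d)$ such that for $K\geq K(d)$ every generic set $\La\in\X(1,2K,K)$ satisfies}
$$
\mu_d(\La)\geq\psi(d)\,D^+(\La).
$$

So for these sets the error saves at most the fraction $8d^4$ of Landau's measure, while for periodic sets it saves the fraction $d^2$.

Theorems 1 and 2 are proved in sec.~3 and sec.~4. We do not find the best upper factor in a fixed dimension. This question is discussed in sec.~5.

\section{Lemmas}

\noindent{\bf 2.1. Thinning of spectrum}

\medskip
Fix positive numbers $h,\ell$ and $D_0<D$. Let $\LL$ be the family of all sets $\Ga\subset\R^n$ whose points are at least $h$ apart and which have at most $D_0\ell^n$ points in each cube $a+[0,\ell)^n$. Put
$$
\|g\|_*:=\sup_{\Ga\in\LL}\|g\|_{l^2(\Ga)}.
$$
This quantity is invariant under translations of $g$. We need the following standard estimates of Plancherel--P\'olya type.

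\begin{lemma}\label{pp} Let $Q$ be a closed cube.

(i) $\|g\|_*\leq C\|g\|$ for all $g\in PW_Q$, where $C$ does not depend on $g$.

(ii) $\|g1_{|x|>R}\|_*\to0$ as $R\to\infty$, uniformly on precompact subsets of $PW_Q$.

(iii) There is $r>0$ such that $\|g\|_*^2\leq D\|g\|^2$, $g\in PW_Q$, whenever the side of $Q$ is at most $r$.
\end{lemma}

\noindent{\bf Proof.} Let $b$ be the side of $Q$. After multiplying $g$ by an exponential, we may assume that $Q$ is centered at $0$. Take $a\leq1/b$ and $\chi:=a^{-n}1_{[-a/2,a/2]^n}$. On $Q$ we have
$$
\hat\chi\geq\kappa:=\Big(\frac{\sin(\pi ab/2)}{\pi ab/2}\Big)^n.
$$
So $g=\chi*\tilde g$, where the linear map $g\mapsto\tilde g$ has norm at most $1/\kappa$. Since $|g|^2\leq\chi*|\tilde g|^2$,
$$
\sum_{\gamma\in\Ga}|g(\gamma)|^2\leq\int|\tilde g(y)|^2\sum_{\gamma\in\Ga}\chi(\gamma-y)\,dy.
$$
For $a<h$ the inner sum is at most $a^{-n}$. This gives (i). It also gives (ii), since the points $|\gamma|>R$ involve only $|y|>R-a$. For $a=\ell$ the inner sum is at most $D_0$ almost everywhere, and $\kappa\to1$ as $b\to0$. This gives (iii).

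\medskip
Let $P_E$ denote the orthogonal projection of $L^2(\R^n)$ onto $PW_E$. The next lemma moves the spectrum of a function to a small subset of a cube. A redistribution of this kind was used in \cite{ou1}, Lemma 3.1, to get a small uniform error. Here we control the $l^2$-error and place it far from the origin.

\begin{lemma}\label{thin} Let $G\subset PW_Q$ be precompact, $0<\theta<1$ and $R,\eta>0$. There is a finite union of closed boxes $E\subset Q$, $m(E)=\theta\, m(Q)$, such that for every $g\in G$ the function $g^\sharp:=\theta^{-1}P_Eg-g$ satisfies
$$
\|g^\sharp\|_*\leq\sqrt{D/\theta}\,\|g\|+\eta,\qquad \|g^\sharp1_{|x|\leq R}\|_*\leq\eta.
$$
\end{lemma}

\noindent{\bf Proof.} For any $E$, the map $g\mapsto g^\sharp$ has norm at most $1/\theta$ in $PW_Q$. By Lemma \ref{pp} (i) and approximation, it is enough to consider a finite family of functions $g=\hat F$ with bounded $F$.

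Split $Q$ into equal cubes $Q_1,\dots,Q_N$ of side $b\leq r$, and set $g_i:=P_{Q_i}g$. Let $u$ be the $1$-periodic function equal to $1/\theta$ on $[0,\theta]$ and to $0$ on $(\theta,1)$. Its Fourier expansion gives
$$
u(s)=1+\sum_{0<|k|\leq J}c_ke^{2\pi iks}+\rho_J(s),\qquad\sum|c_k|^2\leq\frac1\theta,
$$
where $\|\rho_J\|_{L^2(0,1)}\to0$ as $J\to\infty$. Let $L$ be a positive integer multiple of $1/b$, and put
$$
L_i:=L(J+1)^i,\qquad E:=\bigcup_{i=1}^N\{t\in Q_i:\ u(L_it_1)\neq0\}.
$$
Each $Q_i$ contains a whole number of periods of $u(L_it_1)$, so $m(E)=\theta\, m(Q)$. With ${\bf e}=(1,0,\dots,0)$ we have
\begin{equation}\label{sum}
g^\sharp(x)=\sum_{i=1}^N\sum_{0<|k|\leq J}c_k\,g_i(x+kL_i{\bf e})+g^\flat(x),
\end{equation}
where $g^\flat\in PW_Q$ and $\|g^\flat\|^2\leq\|F\|_\infty^2\,m(Q)\,\|\rho_J\|^2_{L^2(0,1)}$.

Fix $J$ so that $\|g^\flat\|_*<\eta/2$ for all $g\in G$. By Lemma \ref{pp} (ii), there is $R'$ such that replacing each $g_i$ by $g_i1_{|x|\leq R'}$ changes the double sum in (\ref{sum}) by less than $\eta/2$ in $\|\cdot\|_*$. Neither choice depends on $L$.

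The integers $k(J+1)^i$, $0<|k|\leq J$, are distinct and non-zero. Hence for large $L$ the truncated terms have disjoint supports, which do not meet $\{|x|\leq R\}$. By Lemma \ref{pp} (iii), the square of the $\|\cdot\|_*$-norm of their sum is at most
$$
\sum_{i,k}|c_k|^2\|g_i\|_*^2\leq\frac D\theta\sum_i\|g_i\|^2=\frac D\theta\|g\|^2.
$$
Both estimates follow.

\medskip\noindent{\bf 2.2. Generic sets}

\medskip
Given a compact set $S\subset\R^n$, let $\tilde S$ be its image in $\T^n=\R^n/\Z^n$. Then $m(\tilde S)\leq m(S)$. Let $H_S\subset l^2(\Z^n)$ be the closed subspace of sequences $\hat F|_{\Z^n}$, where $F\in L^2(\T^n)$ vanishes outside $\tilde S$. By periodization, restriction to $\Z^n$ is a bounded operator from $PW_S$ to $H_S$.

\begin{lemma}\label{gen} Suppose $S$ is $d$-admissible for a generic set $\La\in\X$.

(i) For every $X\in\X$ and $\xi\in X$ there is $f\in H_S$ with $\|f-\delta_\xi\|_{l^2(X)}\leq d$.

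(ii) Let $V$ be a finite subgroup of $\T^n$ whose annihilator $V^\perp\subset\Z^n$ belongs to $\X$. Then the set $A:=\T^n\setminus(\tilde S+V)$ satisfies $m(A)\leq d^2$.
\end{lemma}

\noindent{\bf Proof.} (i) For integer $R>|\xi|$, choose $a_R\in\Z^n$ so that $\La-a_R$ and $X$ coincide on $\{|x|\leq R\}$. The sequences $f_{\xi+a_R}(\cdot+a_R)|_{\Z^n}$ are bounded in $H_S$. Any weak limit $f$ of them has the required property.

(ii) The sequence $c:=\hat1_A$ is orthogonal to $H_S$. It vanishes outside $V^\perp$, since $A$ is $V$-invariant. Take $f$ from (i) with $X=V^\perp$ and $\xi=0$. Then
$$
m(A)=\langle\delta_0-f,c\rangle\leq d\,\|c\|=d\sqrt{m(A)}.
$$

\medskip\noindent{\bf 2.3. From weights to subsets}

\medskip
The next lemma is needed only for Theorem 2. It replaces a weighted family of vectors by a subfamily with a prescribed number of elements in each block. We weight subsets by determinants, as in the proportional volume sampling of Nikolov, Singh and Tantipongpipat \cite{nst}. We then follow the logarithmic derivatives of a stable polynomial, as in the barrier method of Marcus, Spielman and Srivastava \cite{mss}. For restricted invertibility under constraints of this type, see \cite{cl}.

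A polynomial is {\it stable} if it does not vanish when all its variables lie in the open upper half-plane. We use two known facts.

\medskip
(a) Differentiating a stable polynomial, or giving one of its variables a real value, produces a stable polynomial or zero. This follows from the theorems of Gauss--Lucas and Hurwitz.

\medskip
(b) Let $\varphi(z)=\sum\varphi[k]z^k$ have positive coefficients and only real zeros. Then its coefficients are log-concave (Newton), and every index at which they attain their maximum differs from $\varphi'(1)/\varphi(1)$ by at most $1$ (Darroch \cite{d}). In particular,
$$
\varphi[s]\leq\varphi[s-1]\quad\mbox{ for every integer }\ s\geq\varphi'(1)/\varphi(1)+2.
$$

We write $vv^*$ for the operator $f\mapsto\langle f,v\rangle v$.

\begin{lemma}\label{round} Let $A$ be a positive invertible operator in a Hilbert space, and let a finite set $W$ be split into blocks $B_1,\dots,B_J$. Given vectors $v$, $v_x$ and numbers $0<w_x<1$, $x\in W$, set
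$$
A_w:=A+\sum_{x\in W}w_xv_xv_x^*,\qquad A_Y:=A+\sum_{x\in Y}v_xv_x^*\quad(Y\subset W).
$$
Suppose that integers $s_j\leq\#B_j$ satisfy
\begin{equation}\label{load}
\sum_{x\in B_j}\Big(w_x+w_x(1-w_x)\langle A_w^{-1}v_x,v_x\rangle\Big)\leq s_j-2,\qquad 1\leq j\leq J.
\end{equation}
Then there is $Y\subset W$ such that $\#(Y\cap B_j)=s_j$ for all $j$, and
$$
\langle A_Y^{-1}v,v\rangle\leq\langle A_w^{-1}v,v\rangle.
$$
\end{lemma}

\noindent{\bf Proof.} Apply $A^{-1/2}$ to all the vectors and pass to their span. So we may assume that $A=I$ and that the dimension is finite. Let $j(x)$ be the number of the block containing $x$, and define
$$
p(z_0,\dots,z_J):=\sum_{Y\subset W}\det(A_Y+z_0vv^*)\prod_{x\in Y}w_xz_{j(x)}\prod_{x\in W\setminus Y}(1-w_x).
$$
A determinant is affine in the coefficient of each rank-one summand. Therefore
\begin{equation}\label{det}
p=\prod_{x\in W}(1-w_x+w_xz_{j(x)})\cdot\det\Big(I+z_0vv^*+\sum_{x\in W}\frac{w_xz_{j(x)}}{1-w_x+w_xz_{j(x)}}\,v_xv_x^*\Big).
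\end{equation}
If all $z_j$ lie in the upper half-plane, then so do the fractions in (\ref{det}). The imaginary part of the quadratic form shows that a null vector of the last matrix is orthogonal to $v$ and to all $v_x$, and so is zero. Thus $p$ is stable.

Put $p_0:=p$, and let $p_j$ be the coefficient of $z_j^{s_j}$ in $p_{j-1}$. It depends on $z_0,z_{j+1},\dots,z_J$. It is positive at the point $o:=(0,1,\dots,1)$, and it is stable by (a). Write $\Phi_i(p_j):=\partial_ip_j(o)/p_j(o)$. By (\ref{det}), $\Phi_0(p)=\langle A_w^{-1}v,v\rangle$, and for $j\geq1$ the number $\Phi_j(p)$ equals the left side of (\ref{load}).

We prove by induction on $j$ that
\begin{equation}\label{mono}
\Phi_i(p_j)\leq\Phi_i(p_{j-1})\qquad\mbox{for } i=0 \mbox{ and for } i>j.
\end{equation}
By (\ref{load}) and the preceding steps, $\Phi_j(p_{j-1})\leq s-2$, where $s:=s_j$. Let $\varphi(z)$ and $\tau(z)$ be obtained from $p_{j-1}$ and $\partial_ip_{j-1}$ by setting $z_j=z$ and fixing the other variables at $o$. The polynomial $\varphi$ has degree $\#B_j$ and positive coefficients. By (a), its zeros $-a_r$ are real, hence negative.

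Stability gives ${\rm Im}\,(\partial_ip_{j-1}/p_{j-1})\leq0$ when all variables lie in the upper half-plane. By continuity, ${\rm Im}\,(\tau/\varphi)\leq0$ for ${\rm Im}\,z>0$. Since $\tau/\varphi$ is a real rational function and $\deg\tau\leq\deg\varphi$, it follows that
$$
\frac{\tau(z)}{\varphi(z)}=b+\sum_r\frac{b_r}{z+a_r},\qquad b\in\R,\quad b_r\geq0.
$$
With $\varphi_r(z):=\varphi(z)/(z+a_r)$, this gives
$$
\Phi_i(p_{j-1})=b+\sum_r\frac{b_r}{1+a_r},\qquad
\Phi_i(p_j)=\frac{\tau[s]}{\varphi[s]}=b+\sum_rb_r\frac{\varphi_r[s]}{\varphi[s]}.
$$
Now $\varphi_r'(1)/\varphi_r(1)\leq\varphi'(1)/\varphi(1)\leq s-2$. So (b) yields
$$
\varphi[s]=\varphi_r[s-1]+a_r\varphi_r[s]\geq(1+a_r)\varphi_r[s],
$$
and (\ref{mono}) follows.

We conclude that $\Phi_0(p_J)\leq\langle A_w^{-1}v,v\rangle$. But $\Phi_0(p_J)$ is an average, with positive weights, of the numbers $\langle A_Y^{-1}v,v\rangle$ over all $Y$ with $\#(Y\cap B_j)=s_j$, $1\leq j\leq J$. The lemma is proved.

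\section{Proof of Theorem 1}

\noindent{\bf 3.1.} We begin with the upper estimate in (\ref{main}). Take $D>D_0>D^+(\La)$, and choose $h$ and $\ell$ so that $\La\in\LL$. Let $\LL_0$ consist of the sets in $\LL$ which contain the origin.

Call a pair $(\mu,\epsilon)$ {\it attainable} if there are a compact set $S$, $m(S)\leq\mu$, and a precompact family $f_\Ga\in PW_S$, $\Ga\in\LL_0$, such that
$$
\|f_\Ga-\delta_0\|^2_{l^2(\Ga)}\leq\epsilon,\qquad\Ga\in\LL_0.
$$
The zero functions show that $(0,1)$ is attainable.

\medskip\noindent{\bf Claim.} {\it Let $(\mu,\epsilon)$ be attainable, $\epsilon\leq1$, and let $\sigma>0$. Then $(\mu+\sigma,\epsilon')$ is attainable for every $\epsilon'>\epsilon D/(D+\sigma)$.}

\medskip
To prove this, we interpolate the current error by a function with a large spectrum, thin that spectrum, and add a suitable multiple of the result.

\medskip\noindent{\bf 3.2.} Fix a small $\eta>0$. By Lemma \ref{pp} (ii), there is $R$ such that the functions $e_\Ga:=(\delta_0-f_\Ga)1_{|x|\leq R}$ on $\Ga$ satisfy
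\begin{equation}\label{trunc}
\|e_\Ga\|_{l^2(\Ga)}^2\leq\epsilon,\qquad\|\delta_0-f_\Ga-e_\Ga\|_{l^2(\Ga)}\leq\eta,\qquad \Ga\in\LL_0.
\end{equation}
Choose a smooth function $\Psi\geq0$ supported in $[0,1]^n$, with $\int\Psi=1$ and $\int\Psi^2<1+\eta$. For a large number $b$, put $Q:=[0,b]^n$ and
$$
g_\Ga(x):=\sum_{\gamma\in\Ga}e_\Ga(\gamma)\,\hat\Psi(b(x-\gamma))\in PW_Q.
$$
The number of non-zero terms, their coefficients and their shifts are bounded uniformly in $\Ga$. Hence this family is precompact.

The values of $g_\Ga$ on $\Ga$ are obtained by applying to $e_\Ga$ the matrix $\hat\Psi(b(\gamma'-\gamma))$, $\gamma,\gamma'\in\Ga$. The Gram matrix of the functions $\hat\Psi(b(\cdot-\gamma))$ is $b^{-n}$ times the matrix $\widehat{\Psi^2}(b(\gamma'-\gamma))$. The diagonal entries of these two matrices are $1$ and $\int\Psi^2$. Since $\Ga$ is $h$-separated, for large $b$ the moduli of the off-diagonal entries in each row and column sum to at most $\eta$, uniformly in $\Ga$. Schur's test gives
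\begin{equation}\label{g}
\|g_\Ga-e_\Ga\|_{l^2(\Ga)}\leq\eta,\qquad\|g_\Ga\|^2\leq(1+2\eta)\,\epsilon\, b^{-n}.
\end{equation}
Fix such a number $b$ with $b^n>\sigma$.

\medskip\noindent{\bf 3.3.} Apply Lemma \ref{thin} to the family $\{g_\Ga\}$ with $\theta:=\sigma b^{-n}$. We get a set $E$ of measure $\sigma$ such that
\begin{equation}\label{sharp}
\|g_\Ga^\sharp\|_*\leq\sqrt{(1+2\eta)\epsilon D/\sigma}+\eta,\qquad\|g_\Ga^\sharp1_{|x|\leq R}\|_*\leq\eta.
\end{equation}
Set $c:=\sigma/(D+\sigma)$ and
$$
\tilde f_\Ga:=f_\Ga+c\,\theta^{-1}P_Eg_\Ga=f_\Ga+c\,g_\Ga+c\,g_\Ga^\sharp.
$$
This is a precompact family in $PW_{S\cup E}$. By (\ref{trunc})--(\ref{sharp}), the new error $\delta_0-\tilde f_\Ga$ is within $3\eta$ in $l^2(\Ga)$ of
$$
(1-c)\,e_\Ga-c\,g_\Ga^\sharp1_{|x|>R}.
$$
These two terms have disjoint supports. So the square of the norm of this expression is at most
$$
(1-c)^2\epsilon+c^2\Big(\sqrt{(1+2\eta)\epsilon D/\sigma}+\eta\Big)^2.
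$$
As $\eta\to0$, the last quantity tends to $\epsilon\,((1-c)^2+c^2D/\sigma)=\epsilon D/(D+\sigma)$. This proves the Claim.

\medskip\noindent{\bf 3.4.} Let $\mu>D\log(1/d^2)$. Choose $N$ so large that
$$
\Big(1+\frac{\mu}{ND}\Big)^{-N}<d^2.
$$
Starting from $(0,1)$, apply the Claim $N$ times with $\sigma=\mu/N$. We find that $(\mu,d^2)$ is attainable. The functions $f_\xi(x):=f_{\La-\xi}(x-\xi)$ then satisfy (\ref{adm}), so $\mu_d(\La)\leq\mu$. Since $D>D^+(\La)$ was arbitrary, the upper estimate is proved.

\medskip\noindent{\bf 3.5.} For $n=1$ the lower estimate in (\ref{main}) is Theorem A. For completeness we give a short proof for all $n$, which is a variant of the arguments in \cite{no} and \cite{n}.

Assume (\ref{adm}), and let $M:=\sup\|f_\xi\|$. The functions $k_x:=\hat1_S(\cdot-x)$ satisfy $\|k_x\|^2=m(S)$ and $f(x)=\langle f,k_x\rangle$, $f\in PW_S$. Let a cube $I$ of side $r$ contain $\nu$ points of $\La$. For $\eta>0$ put
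$$
T:=\sum_{\xi\in\La\cap I}k_\xi k_\xi^*,\qquad\ell_\xi:=\langle(T+\eta)^{-1}k_\xi,k_\xi\rangle.
$$
The Cauchy--Schwarz inequality gives $|f(\xi)|^2\leq\ell_\xi\langle(T+\eta)f,f\rangle$. Hence, for $\xi\in\La\cap I$,
$$
d^2+\eta M^2\geq1-2|f_\xi(\xi)|+|f_\xi(\xi)|^2/\ell_\xi\geq1-\ell_\xi.
$$
The operator $B:=T(T+\eta)^{-1}$ satisfies $0\leq B\leq1$ and $B\leq T/\eta$. Therefore, for every $R>0$,
\begin{align*}
\nu(1-d^2-\eta M^2)&\leq\sum_{\xi\in\La\cap I}\ell_\xi={\rm tr}\,B=\int\langle Bk_x,k_x\rangle\,dx\\
&\leq m(S)(r+2R)^n+\frac\nu\eta\int_{|x|>R}|\hat1_S(x)|^2\,dx.
\end{align*}
Choose $I$ with the largest $\nu$ and divide by $r^n$. Letting $r\to\infty$, then $R\to\infty$, and then $\eta\to0$, we get $m(S)\geq(1-d^2)D^+(\La)$.

\medskip\noindent{\bf 3.6.} We turn to (ii). After a linear change of variables, $\La$ is a union of $N$ distinct cosets of $\Z^n$, and $D^+(\La)=N$. The characters of $\T^n$ span all functions on a finite set. So there is a set $Z\subset\Z^n$ of $N$ frequencies with the following property: for every $\xi\in\La$, some trigonometric polynomial $t_\xi$ with frequencies in $Z$ equals $1$ on $\xi+\Z^n$ and $0$ on the rest of $\La$. Only $N$ such polynomials are needed.

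Take a closed box $E\subset[0,1]^n$ of measure $1-d^2$, and set
$$
f_\xi(x):=t_\xi(x)\,\hat1_E(x-\xi)\in PW_{E+Z}.
$$
The norms of these functions are bounded. By Parseval's identity,
$$
\|f_\xi-\delta_\xi\|^2_{l^2(\La)}=\|1_E-1\|^2_{L^2([0,1]^n)}=d^2.
$$
Since $m(E+Z)=(1-d^2)N$, part (ii) follows.

\medskip\noindent{\bf 3.7.} It remains to prove (iii). The squaring argument below comes from Rogers' work on lattice coverings \cite{r}.

Let $k:=[n/2]$, and let $S$ be $d$-admissible for a generic set $\La\in\X(n,2,2^{n-k})$. Then $D^+(\La)=2^{-k}$. Choose $v_1,\dots,v_k$ independently and uniformly in the subgroup $G:=\{0,1/2\}^n$ of $\T^n$, and let $V$ be the group they generate. Put
$$
A_0:=\T^n\setminus\tilde S,\qquad A_i:=A_{i-1}\cap(A_{i-1}+v_i).
$$
Then $A_k=\T^n\setminus(\tilde S+V)$.

For any measurable $A\subset\T^n$, let $\phi$ be the average of the translates of $1_A$ by $G$. We have
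$$
2^{-n}\sum_{v\in G}m(A\cap(A+v))=\int1_A\phi=\int\phi^2\geq m(A)^2.
$$
By Jensen's inequality and induction, the expectation of $m(A_k)$ is at least $m(A_0)^{2^k}$.

The probability that $\#V<2^k$ is at most $\sum_{i=0}^{k-1}2^{i-n}<2^{k-n}$. If $\#V=2^k$, then $V^\perp$ contains $2\Z^n$ and has index $2^k$. So it belongs to our class $\X$, and $m(A_k)\leq d^2$ by Lemma \ref{gen} (ii). It follows that
$$
m(A_0)^{2^k}\leq d^2+2^{k-n}.
$$
Since $m(S)\geq1-m(A_0)$, we obtain
$$
\frac{m(S)}{D^+(\La)}\geq2^k\Big(1-(d^2+2^{k-n})^{2^{-k}}\Big)\geq\log\frac1{d^2}-C(d)\,2^{-n/2}.
$$
Theorem 1 is proved.

\section{Proof of Theorem 2}

We test an admissible spectrum on two sets of the class $\X=\X(1,2K,K)$. The first is $2\Z$. If $m(S)$ is close to the bound (\ref{A}), this set forces $\tilde S$ and $\tilde S+1/2$ to be almost disjoint. Lemma \ref{round} then produces a second set, on which $\delta_1$ cannot be approximated.

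\medskip\noindent{\bf 4.1.} We first fix some numbers which depend only on $d$. Let
$$
q:=d^2,\qquad\Delta:=1+6q+q^2,\qquad\psi:=\psi(d)=1-\frac{8q^2}\Delta,\qquad\theta:=\frac q{1+3q}<\frac12,
$$
$$
g:=\frac{q(1-q)^2}\Delta=\psi-(1-q),\qquad p:=\psi-2g=\frac{(1-q)(1+5q+2q^2)}\Delta,
$$
$$
L:=\theta p+g=\frac{\theta(1-q)(2+7q-q^2)}\Delta,\qquad U:=q+2\theta(1-\theta)p.
$$
Since $q+p+g=1$, we have $1-L=q+(1-\theta)p>0$. Substitution gives
\begin{align*}
\frac{(1+3q)^2}q\Big(8q(1-L)&-(2+7q-q^2)U\Big)\\
&=2(1+2q)(2+5q+q^2)\,p-(1-q)(2+q)(1+3q)^2\\
&=\frac{(1-q)^2}\Delta\,(2+15q+31q^2+15q^3+q^4)>0.
\end{align*}
Equivalently,
$$
\frac{qL}{(1-q)\theta(1-L)}<\frac{1-\psi}U.
$$
Fix $\gamma$ strictly between these two numbers. Then
\begin{equation}\label{gamma}
\psi+\gamma U<1,\qquad \beta:=\theta\gamma\,\frac{1-L}L>\frac q{1-q}.
\end{equation}
Also $0<\gamma<1$, because $1-\psi<q<U$. Set
$$
K(d):=\frac3{1-\psi-\gamma U}.
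$$

\medskip\noindent{\bf 4.2.} Let $K\geq K(d)$. Suppose that a set $S$ with $m(S)\leq\psi/2$ is $d$-admissible for a generic $\La\in\X$. Since $D^+(\La)=1/2$, it is enough to derive a contradiction. By adding an interval to $S$, we may assume that $m(\tilde S)=\psi/2$.

For $j=0,1,2$, let $p_j$ be the measure of the set of $t\in\T$ for which exactly $j$ of the points $t$, $t+1/2$ belong to $\tilde S$. Then $p_0+p_1+p_2=1$ and $p_1+2p_2=\psi$, that is
\begin{equation}\label{p}
p_0=1-\psi+p_2,\qquad p_1=\psi-2p_2.
\end{equation}
Lemma \ref{gen} (ii), with $V=\{0,1/2\}$ and $V^\perp=2\Z$, gives $p_0\leq q$. Hence $p_2\leq g$.

By (\ref{p}), the left sides of the next two inequalities are increasing functions of $p_2$. Their values at $p_2=g$ give
\begin{equation}\label{LU}
\theta p_1+p_2\leq L,\qquad p_0+2\theta(1-\theta)p_1\leq U.
\end{equation}

\medskip\noindent{\bf 4.3.} For $x\in\Z$, let $k_x$ be the orthogonal projection of $\delta_x$ onto $H_S$. Introduce the weights
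$$
w_x:=(1-\theta)\gamma\quad(x\mbox{ even}),\qquad w_x:=\theta\gamma\quad(x\mbox{ odd}).
$$
The operator $T:=\sum_{x\in\Z}w_xk_xk_x^*$ is the compression to $H_S$ of multiplication by $w$. It is positive and invertible. Let us compute
$$
\ell_x:=w_x\langle T^{-1}k_x,k_x\rangle.
$$
On the Fourier side, multiplication by $w$ acts as
$$
F(t)\mapsto\frac\gamma2\Big(F(t)+(1-2\theta)F(t+1/2)\Big).
$$
Split $\tilde S$ into $S_2:=\tilde S\cap(\tilde S+1/2)$, of measure $p_2$, and $S_1:=\tilde S\setminus S_2$, of measure $p_1/2$. On the sequences with spectrum in $S_1$, the operator $T$ is multiplication by $\gamma/2$, since $S_1+1/2$ does not meet $\tilde S$. The space of sequences with spectrum in $S_2$ is invariant under multiplication by $w$ and by $1/w$, and $T$ is multiplication by $w$ there. Therefore $\langle T^{-1}k_x,k_x\rangle=p_1/\gamma+p_2/w_x$. So $\ell_x$ depends only on the parity of $x$, and
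$$
\ell_0=(1-\theta)p_1+p_2,\qquad\ell_1=\theta p_1+p_2\leq L.
$$
By (\ref{LU}),
$$
\sum_{x=0,1}\big(w_x+(1-w_x)\ell_x\big)=\psi+\gamma\big(p_0+2\theta(1-\theta)p_1\big)\leq\psi+\gamma U.
$$
Since $K\geq K(d)$, every block $B$ of $2K$ consecutive integers satisfies
\begin{equation}\label{block}
\sum_{x\in B}\big(w_x+(1-w_x)\ell_x\big)\leq K-3.
\end{equation}

\medskip\noindent{\bf 4.4.} For $J\geq1$, let $I_J$ be the union of the blocks $2Kj+\{0,\dots,2K-1\}$, $|j|\leq J$. Apply Lemma \ref{round} in $H_S$ with
$$
W:=I_J\setminus\{1\},\qquad v_x:=k_x,\qquad v:=k_1,\qquad A:=\frac1J+\sum_{x\in\Z\setminus W}w_xk_xk_x^*.
$$
We ask for $K-1$ points in the block from which the point $1$ was removed, and for $K$ points in each of the other blocks. Here $A_w=T+1/J\geq T$, so (\ref{load}) follows from (\ref{block}). We obtain a set $Y_J\subset W$ with these numbers of points and with
$$
\langle A_{Y_J}^{-1}k_1,k_1\rangle\leq\langle T^{-1}k_1,k_1\rangle\leq\frac L{\theta\gamma}.
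$$
By the Cauchy--Schwarz inequality, every $f\in H_S$ satisfies
$$
\frac{\theta\gamma}L|f(1)|^2\leq\langle A_{Y_J}f,f\rangle\leq\theta\gamma|f(1)|^2+\sum_{x\in Y_J}|f(x)|^2+\frac{\|f\|^2}J+\sum_{x\notin I_J}|f(x)|^2.
$$

\medskip\noindent{\bf 4.5.} Along a subsequence of $J\to\infty$, the sets $Y_J$ become constant in each block. Denote the limit set by $Y$. Then $1\notin Y$, and $X:=Y\cup\{1\}$ belongs to $\X$. Since $H_S\subset l^2(\Z)$, we may pass to the limit in the last inequality:
$$
\sum_{x\in Y}|f(x)|^2\geq\beta\,|f(1)|^2,\qquad f\in H_S.
$$
Together with (\ref{gamma}), this shows that every $f\in H_S$ satisfies
$$
\|f-\delta_1\|^2_{l^2(X)}\geq|f(1)-1|^2+\beta\,|f(1)|^2\geq\frac\beta{1+\beta}>q=d^2.
$$
This contradicts Lemma \ref{gen} (i), and Theorem 2 is proved.

\section{Remarks}

\noindent{\bf Remark 1.} The spectrum constructed in 3.1--3.4 is a finite union of boxes. The construction uses only the family $\LL$. So one spectrum, with one bound on the norms, serves all sets with given parameters $h$, $\ell$ and $D_0$.

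\medskip\noindent{\bf Remark 2.} Let $\kappa_n(d)$ be the supremum of $\mu_d(\La)/D^+(\La)$ over uniformly discrete sets $\La\subset\R^n$ with $D^+(\La)>0$. By Theorem 1, the corresponding infimum is $1-d^2$ in every dimension, and
$$
\sup_n\kappa_n(d)=\lim_{n\to\infty}\kappa_n(d)=\log\frac1{d^2}.
$$
On the line, Theorem 2 and Corollary 1 give
$$
\psi(d)\leq\kappa_1(d)\leq\min\Big\{1,\log\frac1{d^2}\Big\}.
$$
Thus $\kappa_1(d)=1-O(d^4)$ as $d\to0$. As $s:=1-d^2\to0$, the two bounds are $s+s^2/8+O(s^3)$ and $s+s^2/2+O(s^3)$, so $\kappa_1(d)$ exceeds the factor in (\ref{A}) by a quantity of exact order $s^2$. We do not know whether $\kappa_1(d)=\min\{1,\log(1/d^2)\}$.

\end{document}
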